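\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hb}{\hbar}
\newcommand{\Hus}{\tilde W_\hbar}
\newcommand{\Dist}{\operatorname{dist}_1}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Sp}{\operatorname{sp}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Time Splitting for Multilevel Dynamics]{Time Splitting Methods\\ for Multilevel Quantum Dynamics:\\ Uniform Convergence and an Order Barrier}
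\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when time splitting methods compute observables with a time step independent of the Planck constant $\hbar$ for the von Neumann equation with a matrix-valued potential. For analytic potentials, possibly with conical intersections, and T\"oplitz data with absolutely continuous symbols, the convergence is uniform in $\hbar$ if and only if no two coupled energy levels differ by a constant. Away from crossings, and for nondegenerate gaps, the uniform order is exactly $1$ for bounded symbols and exactly $1/2$ for wave packets, whatever the classical order of the method. In particular, it is exactly $1$ for the Dirac equation in an electric field. A randomized Strang splitting has uniform order $1$ away from crossings, with no condition on the gaps.
\end{abstract}

\keywords{Operator splitting, Semiclassical regime, Matrix-valued potentials, Dirac equation, Quantum Zeno effect}


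\maketitle

\section{Introduction}

Time splitting methods for the Schr\"odinger equation give accurate observables with time steps $\tau$ far too large to resolve the wave function. This was discovered by Bao, Jin and Markowich \cite{BJM}. Golse, Jin and Paul \cite{GJP} proved error bounds uniform in $\hbar$, of order $\tau^{1/3}$ for the Lie-Trotter method and $\tau^{2/3}$ for the Strang method. For smooth potentials and observables, Lasser and Lubich \cite{LL} obtained $O(\tau^2+\hbar^2)$ for the Strang method. Borns-Weil and Fang \cite{BF} then showed that both methods keep their classical order uniformly in $\hbar$, and Fang and Qu \cite{FQ} treated higher orders.

All these results concern scalar potentials. The same algorithms are used for systems with several energy levels, such as molecules with coupled electronic states \cite{AM} or the Dirac equation \cite{HJMSZ}. The scalar proofs do not apply to them, because the commutator of a matrix observable with the potential is of order $1$ instead of $\hbar$. The available estimates require $\tau\ll\hbar$: for the Dirac equation, Wang and Yin \cite{WY} have recently obtained the errors $O(\tau/\hbar^2)$ and $O(\tau^2/\hbar^3)$ for the two methods. Larger steps raise the question of resonances between $\tau$ and the fast frequencies, which is familiar for oscillatory differential equations \cite{GSS,JL}. It also arises in the nonrelativistic limit of the Dirac equation, where the solution does not oscillate in space and the uniform order $1/2$ was proved in \cite{BCY}. To our knowledge, no uniform estimate for these methods is known for coupled levels in the semiclassical regime.

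The present paper answers this question. A time step independent of $\hbar$ is still possible in general, but the reason is different, and so are the rates. A splitting method with $\tau\gtrsim\hbar$ creates spurious transitions between levels at each step. They add up to an error of order $1$ if two coupled levels are parallel. Otherwise they are separated in phase space by the difference of the forces, and the method converges uniformly. Their total probability can be at least of order $\tau$ for every method, so that raising the classical order does not raise the uniform order above $1$. We prove matching upper and lower bounds, and show that one random number per step removes the resonances. Only the time discretization is considered.

\section{Husimi Functions for Multilevel Systems}

Let $0<\hbar\le1$ and $D:=-i\nabla$. On $L^2(\bR^d;\bC^m)$, consider
$$
\cH:=K(\hbar D)+V(x)\,,\qquad U(t):=e^{-it\cH/\hbar}\,.
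$$
Here $K$ is real-valued and $V$ takes its values in the Hermitian matrices. Both are smooth, and all their derivatives of order $\ge2$ are bounded. We often write $K$ for $K(\hbar D)$. The molecular case is $K(\xi)=\frac12|\xi|^2$.

Let $\cO$ be the open set where the number of distinct eigenvalues of $V$ takes its maximal value $r$. On $\cO$ one has $V=\sum_j\lambda_j\Pi_j$, with smooth eigenvalues $\lambda_1<\dots<\lambda_r$ and smooth eigenprojections $\Pi_j$. Throughout the paper we assume that
\begin{equation}\label{HypSigma}
\Sigma:=\bR^d\setminus\cO\ \text{ has zero $(d-1)$-dimensional Hausdorff measure.}
\end{equation}
This allows generic crossings, which have codimension at least $2$. It implies that $\cO$ is connected and has full measure.

\begin{Def}
For $k\ne j$ and $z=(q,p)\in\cO\times\bR^d$, set
$$
g_{kj}(q):=\lambda_k(q)-\lambda_j(q)\,,\qquad\Gamma_{kj}(z):=\Pi_k(q)\,\big(\nabla K(p)\cdot\nabla\Pi_j(q)\big)\,.
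$$
The levels $j,k$ are coupled if $\Gamma_{kj}$ is not identically zero.
\end{Def}

In the molecular case there is a coupled pair unless all the $\Pi_j$ are constant, that is, unless the system consists of independent scalar equations.

Fix $T>0$. Let $\Omega_T$ be the open set of points $z$ such that, for each $j$, the trajectory of the Hamiltonian $K(p)+\lambda_j(q)$ issued from $z$ remains in $\cO\times\bR^d$ on $[0,T]$. If there is no crossing, $\Omega_T=\bR^{2d}$.

\begin{Lem}\label{L-Full}
The complement of $\Omega_T$ has measure zero.
\end{Lem}

\begin{proof}
For $d=1$ the set $\Sigma$ is empty, so let $d\ge2$. Since $|\nabla\lambda_j(q)|\le C(1+|q|)$, trajectories issued from a bounded set remain bounded, with bounded speed, up to time $T$. They can cease to exist only by reaching a fixed compact part of $\Sigma$. Cover this part by finitely many balls with radii $\rho_i$ such that $\sum\rho_i^{d-1}\le\delta$.

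A trajectory which starts outside the doubled balls and enters the $i$th ball has spent a time $\ge c\rho_i$ in its double. By Liouville's theorem, the corresponding initial points have measure $\le C\rho_i^{d-1}$. The points starting in the doubled balls have measure $O(\delta)$. Let $\delta\to0$.
\end{proof}

For a profile $\varphi$ in the Schwartz space $\cS$, the wave packet centered at $z=(q,p)$ is
$$
\cW_z\varphi(x):=\hbar^{-d/4}e^{ip\cdot(x-q)/\hbar}\varphi\big((x-q)/\sqrt\hbar\big)\,.
$$
The coherent state is $|z\rangle:=\cW_z\gamma_0$, where $\gamma_0(y):=\pi^{-d/4}e^{-|y|^2/2}$.

\begin{Def}
A T\"oplitz datum is a family of density operators
$$
R^{in}_\hbar=\int|z\rangle\langle z|\otimes F(z)\,\mu(dz)\,,
$$
where $\mu$ is a probability measure on $\cO\times\bR^d$, and $F$ is a Borel function whose values $F(q,p)$ are nonnegative matrices of trace $1$ commuting with $V(q)$.
\end{Def}

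The commutation means that $R^{in}_\hbar$ is a mixture of wave packets, each of which lies on one level. This is the form of the symbols transported in the classical limit \cite{GMMP}.

The classical phase space is $\cZ:=\cO\times\bR^d\times\{1,\dots,r\}$. We equip it with the distance $\mathbf c((z,j),(z',k))$ equal to $\min(1,|z-z'|)$ if $j=k$, and to $1$ otherwise.

\begin{Def}
The Husimi function of a density operator $R$ is the probability density on $\cZ$
$$
\Hus(R)(z,k):=(2\pi\hbar)^{-d}\operatorname{trace}_{\bC^m}\big(\Pi_k(q)\langle z|R|z\rangle\big)\,.
$$
The population of level $k$ is $\pi_k(R):=\int\Hus(R)(z,k)dz$. We denote by $\Dist$ the Monge-Kantorovich distance with cost $\mathbf c$ between probability measures on $\cZ$.
\end{Def}

For $r=1$, this is the distance in which the uniform estimates of \cite{GJP} are stated. It controls the error on bounded Lipschitz observables on each level, and it dominates the error on each population.

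For $R=|\psi\rangle\langle\psi|$ we write $\Hus(\psi)$ and $\pi_k(\psi)$. Then $\Hus(\psi)=|I\psi|^2$, where $I\psi(z,k):=(2\pi\hbar)^{-d/2}\Pi_k(q)\langle z|\psi\rangle$ defines an isometry into $L^2(\cZ;\bC^m)$. For $o\in\cZ$, the spread of $\psi$ about $o$ is $\Sp_o(\psi):=\|\mathbf c(\cdot,o)I\psi\|_{L^2}$. Both $\Sp_o$ and $\pi_k^{1/2}$ are seminorms bounded by the $L^2$ norm.

\begin{Lem}\label{L-Compare}
(a) For unit vectors $\psi,\psi'$ and $o\in\cZ$,
$$
\Dist(\Hus(\psi),\Hus(\psi'))\le2\Sp_o(\psi')\|\psi-\psi'\|+\|\psi-\psi'\|^2\,.
$$
(b) If $\varphi$ takes its values in $\Ran\Pi_j(q)$, then $\Sp_{(z,j)}(\cW_z\varphi)\le C\sqrt\hbar$, uniformly for $\varphi$ bounded in $\cS$ and $q$ in a compact subset of $\cO$.
\end{Lem}

\begin{proof}
Leaving the common mass in place and moving the rest through $o$ gives $\Dist(f,f')\le\int\mathbf c(\cdot,o)|f-f'|$. Moreover
$$
\big||I\psi|^2-|I\psi'|^2\big|\le2|I\psi'||I(\psi-\psi')|+|I(\psi-\psi')|^2\,,
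$$
and (a) follows from the Cauchy-Schwarz inequality. For (b), the vector $\langle z'|\cW_z\varphi\rangle$ belongs to $\Ran\Pi_j(q)$ and decays rapidly in $(z'-z)/\sqrt\hbar$, while $|\Pi_k(q')\Pi_j(q)|\le C|q'-q|$ for $k\ne j$.
\end{proof}

\section{Main Results}

A splitting method with time step $\tau\in(0,\frac12)$ is defined by $R^0_\hbar=R^{in}_\hbar$ and $R^{n+1}_\hbar=SR^n_\hbar S^*$, where
\begin{equation}\label{Split}
S:=e^{-ib_\ell\tau V/\hbar}e^{-ia_\ell\tau K/\hbar}\cdots e^{-ib_1\tau V/\hbar}e^{-ia_1\tau K/\hbar}\,,\qquad\sum_ia_i=\sum_ib_i=1\,.
\end{equation}
The coefficients are fixed real numbers of any sign. This includes the Lie-Trotter and Strang methods and their compositions of any order. With $R_\hbar(t):=U(t)R_\hbar^{in}U(t)^*$, the uniform error is
$$
\cE(\tau):=\sup_{0<\hbar\le1}\ \max_{0\le n\tau\le T}\Dist\big(\Hus(R^n_\hbar),\Hus(R_\hbar(n\tau))\big)\,.
$$

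\begin{Thm}\label{T-Criterion}
Fix any splitting method \eqref{Split}.

\noindent
(a) Assume that $\nabla g_{kj}\neq0$ a.e. for each coupled pair. Then $\cE(\tau)\to0$ as $\tau\to0$, for each T\"oplitz datum with $\mu$ absolutely continuous.

\noindent
(b) Assume that, for some $k\ne j$, the gap $g_{kj}$ is constant on a ball $B\subset\cO$ and $\Gamma_{kj}\not\equiv0$ on $B\times\bR^d$. Then $\liminf_{\tau\to0}\cE(\tau)>0$ for some T\"oplitz datum with symbol $F\mu$ in $C^\infty_c(\Omega_T)$.

\noindent
In particular, for real analytic $V$, the method converges uniformly in $\hbar$ for all T\"oplitz data with $\mu$ absolutely continuous if and only if no two coupled levels differ by a constant.
\end{Thm}

For a compact set $\cK\subset\Omega_T$, let $\cX\subset\cO$ be the compact set of positions visited during $[0,T]$ by the trajectories of all levels issued from $\cK$.

\begin{Thm}\label{T-Rates}
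Fix a splitting method, and a T\"oplitz datum with $\mu$ supported in a compact set $\cK\subset\Omega_T$.

\noindent
(a) If the gaps of the coupled pairs have no critical point in $\cX$, then
$$
\cE(\tau)\le C\tau^{1/2}\,.
$$
(b) Let $\mu$ have a bounded density. Assume that the Hessian of the gap of each coupled pair has rank $\ge\nu$ at each of its critical points in $\cX$. Then
$$
\cE(\tau)\le C\|\mu\|_{L^\infty}\,\tau\qquad\text{if $\nu\ge3$ or if there is no such point.}
$$
The factor $\tau$ is replaced by $\tau|\log\tau|$ if $\nu=2$, and by $\tau^{1/2}$ if $\nu=1$.

\noindent
The constants depend only on $K,V,T,\cK$ and the method.
\end{Thm}

Neither the order $1$ in (b) nor the order $1/2$ in (a) can be improved by any choice of the coefficients.

\begin{Thm}\label{T-Barrier}
Fix any splitting method \eqref{Split}.

\noindent
(a) For every $K$ and $V$ with at least one coupled pair, there is a T\"oplitz datum with symbol in $C_c^\infty(\Omega_T)$ such that $\liminf_{\tau\to0}\cE(\tau)/\tau>0$.

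\noindent
(b) For $d=m=2$ and $K(\xi)=\frac12|\xi|^2$, there are a potential without crossing, whose gap has no critical point, and a T\"oplitz datum with $\mu$ a Dirac mass, such that $\liminf_{\tau\to0}\cE(\tau)/\tau^{1/2}>0$.
\end{Thm}

The semiclassical Fourier transform maps coherent states to coherent states. It maps the Dirac operator $\boldsymbol\alpha\cdot\hbar D+\boldsymbol\beta+\Phi(x)$ on $L^2(\bR^3;\bC^4)$ to $\cH$, with $V(x)=\boldsymbol\alpha\cdot x+\boldsymbol\beta$ and $K(\xi)=\Phi(-\xi)$. The two levels are those of positive and negative energy.

\begin{Cor}\label{C-Dirac}
Let $\Phi$ be smooth and nonconstant, with bounded derivatives of order $\ge2$. Every splitting of the Dirac equation into its free part and its potential part satisfies $\cE(\tau)\le C\tau$ for T\"oplitz data with bounded, compactly supported symbol. For none of them is $\cE(\tau)=o(\tau)$ for all such data.
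\end{Cor}

Finally, let $\vartheta_0,\vartheta_1,\dots$ be independent and uniformly distributed on $[0,1]$. The randomized Strang method is
\begin{equation}\label{Random}
R^{n+1}_\hbar=S_nR^n_\hbar S_n^*\,,\qquad S_n:=e^{-i(1-\vartheta_n)\tau V/\hbar}e^{-i\tau K/\hbar}e^{-i\vartheta_n\tau V/\hbar}\,.
\end{equation}
Its error $\cE_{rand}(\tau)$ is defined as $\cE(\tau)$, with the expectation $\bE\Dist$ in place of $\Dist$.

\begin{Thm}\label{T-Random}
With no assumption on the gaps, $\cE_{rand}(\tau)\le C\tau$ for every T\"oplitz datum with $\mu$ supported in a compact set $\cK\subset\Omega_T$, where $C$ depends only on $K,V,T,\cK$. Moreover $\cE_{rand}(\tau)\to0$ for every T\"oplitz datum with $\mu$ absolutely continuous.
\end{Thm}

The following heuristic picture guides the proofs. The exact solution stays on its level by the adiabatic theorem. The kinetic step, however, moves a packet without turning its polarization. This leaves an amplitude $\tau\Gamma_{kj}$ on level $k$. The potential steps then separate the packets emitted at times $s$ and $s'$ by a momentum $(s-s')\nabla g_{kj}$. If they become orthogonal, the $1/\tau$ probabilities of size $\tau^2$ add up to $O(\tau)$. Thus the scheme follows the levels through the quantum Zeno effect \cite{MS,AV}, each potential step acting as a measurement.

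We use Hagedorn's Born-Oppenheimer wave packets \cite{Hag}. The integral over emission times below is analogous to the one-hop term in the surface hopping expansion of Lu and Zhou \cite{LZ}. Random evolution times have been used in quantum computing to follow an eigenvector \cite{BKS} and to average fast oscillations \cite{PQSV}. As in \cite{GJP}, the uniform bounds combine two estimates, one for small $\hbar$ and one for small $\tau/\hbar$. The quadratic form of Lemma \ref{L-Compare} allows this to be done without loss.

\section{The Splitting Algorithm on Wave Packets}

All the dynamics above are generated by Hamiltonians $\alpha(t)K+\beta(t)V$, where $\alpha,\beta$ are real step functions such that, with $t_n:=n\tau$,
\begin{equation}\label{Controls}
|\alpha|+|\beta|\le M\,,\qquad\int_{t_n}^{t_{n+1}}\alpha=\int_{t_n}^{t_{n+1}}\beta=\tau\,.
\end{equation}
The exact dynamics corresponds to $\alpha=\beta=1$. For \eqref{Split}, divide each step into $2\ell$ equal parts, on which $(\alpha,\beta)=(2\ell a_1,0),(0,2\ell b_1),\dots$ The method \eqref{Random} is treated in the same way. We denote the propagator by $\cU(t,s)$, so that $\cU(t_n,0)=S^n$ for \eqref{Split}.

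Fix a compact set $\cK\subset\Omega_T$ and a level $j$. Let $\psi^{in}:=|z\rangle\otimes u$, with $z=(q,p)\in\cK$ and $u\in\Ran\Pi_j(q)$ a unit vector. Constants depend only on $K,V,T,\cK,M$. Since $\Dist\le1$, we may assume that $\tau$ is small. Sums over $k$ are over $k\ne j$, and $g_k:=g_{kj}$.

We use two standard facts about the norm $\|f\|_*:=\|(1+|x|^2+|\hbar D|^2)f\|$, both uniform in $\hbar$. First,
\begin{equation}\label{Comm}
\cC:=\tfrac i\hbar[K,V]=\nabla V(x)\cdot\nabla K(\hbar D)+O_{L^2\to L^2}(\hbar)\,,\qquad\|\cC f\|\le C\|f\|_*\,,
\end{equation}
by the composition formula and the Calder\'on-Vaillancourt theorem \cite[Chapter 4]{Zw}. Second, $U(t)$, $E_K(t):=e^{-itK/\hbar}$ and $E_V(t):=e^{-itV/\hbar}$ have norm at most $e^{C|t|}$ for $\|\cdot\|_*$. Indeed, the commutators of $K$ and $V$ with the scalar operator $|x|^2+|\hbar D|^2$ are bounded by $C\hbar\|\cdot\|_*$.

\subsection{The Adiabatic Wave Packet}

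A trajectory of level $k$ and its action are defined by
$$
\dot q=\alpha\nabla K(p)\,,\qquad\dot p=-\beta\nabla\lambda_k(q)\,,\qquad\dot\cA=p\cdot\dot q-\alpha K(p)-\beta\lambda_k(q)\,.
$$
Let $z_t=(q_t,p_t)$ and $\cA_t$ be those of level $j$ with $z_0=z$ and $\cA_0=0$. A bar indicates the case $\alpha=\beta=1$. The primitives of $\alpha-1$ and $\beta-1$ are $O(\tau)$. An integration by parts and Gronwall's inequality therefore give
\begin{equation}\label{ClassErr}
|z_t-\bar z_t|+|\partial_zz_t-\partial_z\bar z_t|\le C\tau\,,\qquad0\le t\le T\,.
\end{equation}

Choose $\chi\in C_c^\infty(\cO)$ equal to $1$ near $\cX$, and set $P_k:=\chi\Pi_k$. Modify each $\lambda_k$ away from the support of $\chi$ so that $\lambda_k\in C^\infty_c(\bR^d)$. Let
$$
L:=i\partial_t-(\alpha K+\beta V)/\hbar\,,\qquad L_k:=i\partial_t-(\alpha K+\beta\lambda_k)/\hbar\,.
$$
Then $L(P_kf)=L_k(P_kf)$. Along any trajectory $(q,p)$ of level $k$, direct differentiation gives
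\begin{equation}\label{Frame}
L_k\big(e^{i\cA/\hbar}\cW_{(q,p)}\varphi\big)=e^{i\cA/\hbar}\cW_{(q,p)}\big(i\partial_t-\alpha K^\sharp_p(D)-\beta(\lambda_k)^\sharp_q(y)\big)\varphi\,,
\end{equation}
where $f^\sharp_q(y):=\int_0^1(1-\rho)\nabla^2f(q+\rho\sqrt\hbar y)(y,y)d\rho$.

Define the Gaussian profile $\gamma_t$ and the polarization $u_t$, starting from $\gamma_0$ and $u$, by
$$
i\partial_t\gamma_t=\tfrac12\big(\alpha\nabla^2K(p_t)(D,D)+\beta\nabla^2\lambda_j(q_t)(y,y)\big)\gamma_t\,,\qquad\dot u_t=\big[\tfrac d{dt}\Pi_j(q_t),\Pi_j(q_t)\big]u_t\,.
$$
Then $u_t$ is a unit vector of $\Ran\Pi_j(q_t)$, and
$$
\dot u_t=\alpha\sum_kv_k(t)\,,\qquad v_k(t):=\Gamma_{kj}(z_t)u_t\,.
$$
Since $\alpha,\beta$ are bounded, $z_t$, $u_t$, $\gamma_t\in\cS$ and all their derivatives in $z$ are uniformly bounded and Lipschitz in $t$, provided that $u$ depends smoothly on $z$. Set
$$
G_t:=e^{i\cA_t/\hbar}\cW_{z_t}\gamma_t\,,\quad\psi^0(t):=P_j(x)u_tG_t\,,\quad Y_k(t):=P_k(x)v_k(t)G_t\,,\quad Z_k:=\frac{Y_k}{g_k(x)}\,.
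$$

\begin{Lem}\label{L-Parent}
In the norm $\|\cdot\|_*$, one has $\psi^0=u_tG_t+O(\sqrt\hbar)$ and
\begin{equation}\label{Defect}
L\psi^0=i\alpha\sum_kY_k+O(\sqrt\hbar)\,,\qquad L_jY_k=O(1)\,,\qquad L_jZ_k=O(1)\,.
\end{equation}
The exact solution satisfies
\begin{equation}\label{Adiab}
\|U(t)\psi^{in}-\bar u_t\bar G_t\|_*\le C\sqrt\hbar\,.
\end{equation}
Finally, with $\delta(t):=\|\cU(t,0)\psi^{in}-\psi^0(t)\|$,
\begin{equation}\label{Reduce}
\Dist\big(\Hus(\cU(t,0)\psi^{in}),\Hus(U(t)\psi^{in})\big)\le C(\tau+\hbar+\delta(t)^2)\,.
\end{equation}
\end{Lem}

\begin{proof}
The profile of $\psi^0$ is $P_j(q_t+\sqrt\hbar y)u_t\gamma_t$. It differs from $u_t\gamma_t$ by $O(\sqrt\hbar)$ in $\cS$, and so does its time derivative. In \eqref{Frame}, replacing $f_q^\sharp(y)$ by $\frac12\nabla^2f(q)(y,y)$ also costs $O(\sqrt\hbar)$ in $\cS$. What remains is $i\dot u_t\gamma_t$, which gives the first formula in \eqref{Defect}. The other two follow directly from \eqref{Frame}.

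Next, $LZ_k=L_jZ_k-\beta Y_k/\hbar$. If $\alpha=\beta=1$, it follows that $L(\psi^0+i\hbar\sum_kZ_k)=O(\sqrt\hbar)$. Duhamel's formula gives \eqref{Adiab}.

By Lemma \ref{L-Compare}, replacing the two states in \eqref{Reduce} by $u_tG_t$ and $\bar u_t\bar G_t$ costs $C(\hbar+\delta(t)^2)$. Up to $O(\hbar)$ in $L^1$, the function $\Hus(u_tG_t)$ is the Gaussian density on level $j$ with mean $z_t$ and covariance $\frac\hbar2(\mathrm{Id}+\partial_zz_t(\partial_zz_t)^{\mathsf T})$. By \eqref{ClassErr}, the two Gaussians are at distance $O(\tau)$.
\end{proof}

\subsection{The Emitted Wave Packets}

We estimate $\delta(t)$ on short intervals $[t_*,t_*+\theta]$, where $\theta\le1$ is independent of $\tau$ and $\hbar$.

For $t_*\le s\le t\le t_*+\theta$, let $\zeta(t,s)=(q(t,s),p(t,s))$ and $\cA(t,s)$ be the trajectory and action of level $k$ which equal $z_s$ and $\cA_s$ at time $t=s$. For small $\theta$, they remain in the region where $\chi=1$. Set
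$$
J_k(t):=-\int_{t_*}^t\alpha(s)e^{i\cA(t,s)/\hbar}P_k(x)\cW_{\zeta(t,s)}\big(v_k(s)\gamma_s\big)ds\,.
$$
By \eqref{Frame}, $LJ_k=-i\alpha Y_k+J_k'$, where both $J_k$ and $J'_k$ have the form
\begin{equation}\label{Super}
J(t)=\int_{t_*}^te^{i\cA(t,s)/\hbar}\cW_{\zeta(t,s)}f_{t,s}\,ds\,.
\end{equation}
The profiles $f_{t,s}$ are bounded in $\cS$ together with their $z$-derivatives, and vanish when $v_k(s)=0$. The terms $Y_k$ cancel in $L(\psi^0+\sum_kJ_k)$. Hence
\begin{equation}\label{Block}
\Big\|\cU(t,t_*)\psi^0(t_*)-\psi^0(t)-\sum_kJ_k(t)\Big\|\le\sum_k\int_{t_*}^t\|J'_k(t')\|dt'+C\sqrt\hbar\,.
\end{equation}

Let $\varepsilon_\nu(h):=\int_0^1(1+\rho/h)^{-\nu/2}d\rho$. This increasing function is of order $h^{1/2}$, $h|\log h|$ and $h$ as $h\to0$, for $\nu=1$, $\nu=2$ and $\nu\ge3$ respectively.

\begin{Lem}\label{L-Ortho}
Let $J$ be of the form \eqref{Super}.

\noindent
(a) If $|\nabla g_k(q_{t_*})|\ge c>0$ and $\theta$ is small enough in terms of $c$, then
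$$
\|J(t)\|^2\le C_c(t-t_*)(\tau+\sqrt\hbar)\,.
$$
(b) If $\nabla^2g_k$ has rank $\ge\nu$ at the critical points of $g_k$ in $\cX$, and $\theta$ is small enough, then
$$
\int_\cK\|J(t)\|^2dz\le C(\tau+\varepsilon_\nu(\hbar))\,.
$$
\end{Lem}

\begin{proof}
Let $s'<s$. The change of variable $x=q(t,s')+\sqrt\hbar y$ shows that the scalar product of the integrands of \eqref{Super} at $s'$ and $s$ is
\begin{equation}\label{Overlap}
e^{i\Theta/\hbar}A\Big(\frac{\zeta(t,s)-\zeta(t,s')}{\sqrt\hbar}\Big)\,,\qquad A(X,\Xi):=\int\overline{f_{t,s'}(y)}\cdot f_{t,s}(y-X)e^{i\Xi\cdot y}dy\,,
\end{equation}
with $\Theta:=\cA(t,s)-\cA(t,s')-p(t,s)\cdot(q(t,s)-q(t,s'))$. The function $A$ and its $z$-derivatives are bounded in $\cS$.

The vector field of level $j$ minus that of level $k$ is $\beta\,(0,\nabla g_k)$. Let $\Phi^k_{t,s}$ be the flow of level $k$. Differentiating the flow, and using the first variation of the action, we find
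$$
\begin{aligned}
\partial_s\zeta(t,s)&=\beta(s)\,d\Phi^k_{t,s}(z_s)\,(0,\nabla g_k(q_s))\,,\\
\partial_s\cA(t,s)&=\beta(s)g_k(q_s)+p(t,s)\cdot\partial_sq(t,s)\,.
\end{aligned}
$$
Therefore
\begin{equation}\label{Theta}
\Theta=\int_{s'}^s\Big(\beta(\rho)g_k(q_\rho)+\big(p(t,\rho)-p(t,s)\big)\cdot\partial_\rho q(t,\rho)\Big)d\rho\,.
\end{equation}
Set $B:=\int_{s'}^s\beta$. Since $d\Phi^k_{t,s}=\mathrm{Id}+O(\theta)$ and $q_\rho=q_{t_*}+O(\theta)$,
\begin{equation}\label{Geom}
\begin{aligned}
\zeta(t,s)-\zeta(t,s')&=B\,(0,\nabla g_k(q_{t_*}))+O(\theta(s-s'))\,,\\
\Theta&=B\,g_k(q_{t_*})+O(\theta(s-s'))\,.
\end{aligned}
\end{equation}
The same bounds hold for all $z$-derivatives of the remainders. By \eqref{Controls}, $B/(s-s')\in[\frac12,2]$ as soon as $s-s'\ge C_0\tau$. The pairs with $s-s'<C_0\tau$ contribute $O((t-t_*)\tau)$ to $\|J(t)\|^2$. It remains to consider the other pairs.

In case (a), \eqref{Geom} gives $|\zeta(t,s)-\zeta(t,s')|\ge c(s-s')/4$. Thus \eqref{Overlap} is $O((1+(s-s')/\sqrt\hbar)^{-2})$, and (a) follows by integration.

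In case (b), the hypothesis persists on a compact neighborhood of $\cK$. Integrate \eqref{Overlap} in $z$ against a smooth nonnegative cutoff supported there and equal to $1$ on $\cK$. We claim that the result is $O((1+\Lambda)^{-\nu/2})$, with $\Lambda:=B/\hbar$. Integration in $s,s'$ then gives (b).

We may assume $\Lambda\ge1$. Take $z_{t_*}$ as the variable of integration; this change of variable preserves volume and has bounded derivatives, as does its inverse. The integral becomes $\int e^{i\Lambda\phi}a$, where $\phi=\Theta/B$ equals $g_k(q_{t_*})+O(\theta)$ in every $C^N$ norm. By \eqref{Geom}, each derivative of the amplitude $a$ costs a factor $C(1+(s-s')/\sqrt\hbar)\le C\Lambda^{1/2}$. The operator
$$
(1+\Lambda|\nabla\phi|^2)^{-1}(1-i\nabla\phi\cdot\nabla)
$$
leaves $e^{i\Lambda\phi}$ invariant, and each application of its transpose to such an amplitude gains a factor $(1+\Lambda|\nabla\phi|^2)^{-1/2}$. Hence, for every $N$,
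$$
\Big|\int e^{i\Lambda\phi}a\Big|\le C_N\int_{\operatorname{supp}a}(1+\Lambda|\nabla\phi|^2)^{-N}\,.
$$
For small $\theta$, the support is covered by a fixed finite family of balls, on each of which either $|\nabla\phi|\ge c$, or $\nu$ components of $\nabla\phi$ belong to a coordinate system with Jacobian bounded below. The last integral is therefore $O(\Lambda^{-\nu/2})$ when $N>\nu/2$.
\end{proof}

\begin{Prop}\label{P-Unresolved}
Let $0\le t\le T$. Under the hypotheses on the gaps in Theorem \ref{T-Rates} (a) and (b) respectively,
$$
\delta(t)^2\le C(\tau+\sqrt\hbar)\,,\qquad\int_\cK\sup_u\delta(t)^2\,dz\le C(\tau+\varepsilon_\nu(\hbar))\,.
$$
\end{Prop}

\begin{proof}
Divide $[0,t]$ into at most $1+T/\theta$ intervals of length $\le\theta$. On each of them, apply \eqref{Block} and Lemma \ref{L-Ortho}; the levels not coupled with $j$ do not contribute. The errors add, since $\cU$ is unitary. For the supremum over $u$, note that the construction is linear in $u$. It is enough to consider the $m$ smooth choices $u=\Pi_j(q)e_i$, with $(e_i)$ an orthonormal basis of $\bC^m$.
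\end{proof}

\subsection{Time Steps Smaller than the Wave Length}

The usual commutator estimate bounds the error on the wave function by $C\tau/\hbar$. On a wave packet, a factor $\sqrt\hbar$ is gained after removing a global phase.

\begin{Prop}\label{P-Resolved}
There is $c_0\in(0,1]$ such that, for $\tau\le c_0\hbar$ and $t_n\le T$,
$$
\min_{\omega\in\bR}\|S^n\psi^{in}-e^{i\omega}U(t_n)\psi^{in}\|\le C\tau/\sqrt\hbar\,.
$$
\end{Prop}

\begin{proof}
In this proof $z_t,u_t,G_t$ refer to the exact dynamics, and $\sigma:=\tau/\hbar$.

Let $\tilde a(t):=\int_0^t(\alpha-1)$ and $\tilde b(t):=\int_0^t(\beta-1)$. Both are $O(\tau)$ and vanish at $t=\tau$. Set $\cV(t):=E_V(\tilde b)E_K(\tilde a)U(t)$. Differentiation gives $L\cV=\hbar^{-1}Q\cV$, where
$$
Q:=\alpha\int_0^{\tilde b}E_V(\rho)\,\cC E_V(-\rho)d\rho-E_V(\tilde b)\Big(\int_0^{\tilde a}E_K(\rho)\,\cC E_K(-\rho)d\rho\Big)E_V(-\tilde b)\,.
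$$
Consequently
\begin{equation}\label{Local}
S^{-1}U(\tau)-\mathrm{Id}=-\frac i\hbar\int_0^\tau\cU(0,t)Q(t)\cV(t)dt\,.
\end{equation}
By \eqref{Comm}, this operator is $O(\tau^2/\hbar)$ from $\|\cdot\|_*$ to $L^2$.

On a wave packet centered at $(q,p)$, the operators $K,V,\cC$ act as $K(p)$, $V(q)$ and $\nabla K(p)\cdot\nabla V(q)$, up to $O(\sqrt\hbar)$. By Duhamel's formula, $K$ and $V$ can be frozen in the same way in every exponential in \eqref{Local}, with an error $O(\tau/\sqrt\hbar)=O(\sqrt\hbar)$ in $\|\cdot\|_*$. After freezing, $\cU(0,t)$ and $\cV(t)$ become inverse to each other. Thus, by \eqref{Adiab}, the vectors $\psi_n:=U(t_n)\psi^{in}$ satisfy
\begin{equation}\label{OneStep}
S^{-1}\psi_{n+1}=\psi_n-i\tau\sigma N(z_{t_n})u_{t_n}G_{t_n}+O(\tau^2/\sqrt\hbar)\,.
\end{equation}
Here $N(q,p)$ is the integral of $e^{i\rho V(q)}(\nabla K(p)\cdot\nabla V(q))e^{-i\rho V(q)}$ over $|\rho|\le C$, with respect to a real measure of bounded mass which does not depend on $(q,p)$. Since $\Pi_j\nabla V\,\Pi_j=\nabla\lambda_j\,\Pi_j$, one has $\Pi_jN\Pi_j=\eta\,\Pi_j$ with $\eta$ real.

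Choose $c_0$ so that $\sigma|g_k|\le\pi$ on $\cX$ for all $k$. Then $|e^{i\sigma g_k}-1|\ge c\sigma$ there, and
$$
w_t:=i\tau\sigma\sum_k\big(e^{i\sigma g_k(q_t)}-1\big)^{-1}\Pi_k(q_t)N(z_t)u_t\qquad\text{satisfies}\quad|w_t|+|\dot w_t|\le C\tau\,.
$$
Moreover $G_{t+\tau}=e^{-i\sigma(K(p_t)+\lambda_j(q_t))}G_t+O(\tau/\sqrt\hbar)$. Freezing once more,
$$
S^{-1}(w_{t+\tau}G_{t+\tau})=e^{i\sigma(V(q_t)-\lambda_j(q_t))}w_tG_t+O(\tau^2/\sqrt\hbar)\,.
$$
Add this to \eqref{OneStep}. The components of $Nu$ on the levels $k\ne j$ cancel, so that $\tilde\psi_n:=\psi_n+w_{t_n}G_{t_n}$ satisfies
\begin{equation}\label{Corrected}
S^{-1}\tilde\psi_{n+1}=e^{-i\tau\sigma\eta(z_{t_n})}\tilde\psi_n+O(\tau^2/\sqrt\hbar)\,.
\end{equation}
Summing over at most $T/\tau$ steps, and using $\|\tilde\psi_n-\psi_n\|\le C\tau$, gives the result.
\end{proof}

By \eqref{Adiab} and Lemma \ref{L-Compare} (b), the exact solution has spread $O(\sqrt\hbar)$. Lemma \ref{L-Compare} (a) and Proposition \ref{P-Resolved} then imply, with no assumption on the gaps, that
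\begin{equation}\label{ResolvedErr}
\Dist\big(\Hus(S^n\psi^{in}),\Hus(U(t_n)\psi^{in})\big)\le C(\tau+\tau^2/\hbar)\le C\tau\quad\text{if }\tau\le c_0\hbar\,.
\end{equation}

\section{The Randomized Splitting Algorithm}

We shall use the following elementary fact. Assume that $r_{n+1}=S_n(r_n+\xi_n+\xi'_n)$, where $r_n$ depends only on $\vartheta_0,\dots,\vartheta_{n-1}$, and $\xi_n$ has conditional mean zero given these variables. If $\|\xi_n\|\le X$ and $\|\xi_n'\|\le X'$, then $e_n:=(\bE\|r_n\|^2)^{1/2}$ satisfies $e_{n+1}\le(e_n^2+X^2)^{1/2}+X'$, because $S_n$ is unitary. By induction,
\begin{equation}\label{Mart}
e_n\le e_0+\sqrt n\,X+nX'\,.
\end{equation}

\begin{Prop}\label{P-Random}
For the method \eqref{Random}, all $\hbar\in(0,1]$ and $t_n\le T$,
$$
\bE\Dist\big(\Hus(S_{n-1}\cdots S_0\psi^{in}),\Hus(U(t_n)\psi^{in})\big)\le C\tau\,.
$$
\end{Prop}

\begin{proof}
Set $\sigma:=\tau/\hbar$, and assume first that $\sigma\le c_0$. In \eqref{OneStep}, the matrix $N$ now depends on $\vartheta_n$. Define $\eta$ and $w_t$ with $\bE N$ in place of $N$. Then \eqref{Corrected} holds with an additional term of mean zero and size $O(\tau^2/\hbar)$. By \eqref{Mart}, the root mean square error modulo a phase is at most $C(\tau/\sqrt\hbar+\tau^{3/2}/\hbar)\le C\tau/\sqrt\hbar$. We conclude as in \eqref{ResolvedErr}.

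Assume now that $\sigma>c_0$. Lemma \ref{L-Parent} holds for each realization, and $\psi^0,Y_k,Z_k$ at time $t_n$ depend only on $\vartheta_0,\dots,\vartheta_{n-1}$. By \eqref{Defect}, the functions $Y_k$ and $Z_k$ follow the scalar splitting with potential $\lambda_j$ during one step, up to $O(\tau)$. For $s$ in the kinetic part of the step, this gives
$$
\cU(t_n,s)Y_k(s)=e^{i\vartheta_n\sigma(V-\lambda_j)}Y_k(t_n)+O(\tau)=e^{i\vartheta_n\sigma g_k(x)}Y_k(t_n)+O(\tau)\,.
$$
By \eqref{Defect} and Duhamel's formula,
$$
S_n^{-1}\psi^0(t_{n+1})=\psi^0(t_n)+\tau\sum_ke^{i\vartheta_n\sigma g_k}Y_k(t_n)+O(\tau^2+\tau\sqrt\hbar)\,.
$$
Similarly,
$$
\begin{aligned}
S_n^{-1}Z_k(t_{n+1})&=e^{i\vartheta_n\sigma V}e^{i\sigma K}e^{i(1-\vartheta_n)\sigma(V-\lambda_j)}e^{-i\sigma K}e^{-i\vartheta_n\sigma\lambda_j}Z_k(t_n)+O(\tau)\\
&=e^{i\sigma g_k}Z_k(t_n)+O(\tau+\tau^2/\hbar)\,.
\end{aligned}
$$
In the last equality we have exchanged two exponentials. This costs $O(\tau^2/\hbar)$, by \eqref{Comm} for the potential $V-\lambda_j$.

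Therefore $\tilde\psi_n:=\psi^0(t_n)+i\hbar\sum_kZ_k(t_n)$ satisfies
$$
S_n^{-1}\tilde\psi_{n+1}=\tilde\psi_n+\tau\sum_k\Big(e^{i\vartheta_n\sigma g_k}-\frac{e^{i\sigma g_k}-1}{i\sigma g_k}\Big)Y_k(t_n)+O(\tau^2+\tau\sqrt\hbar)\,.
$$
For each $x$, the expression in parentheses is bounded by $2$ and has mean zero in $\vartheta_n$. Apply \eqref{Mart} to the difference between the numerical solution and $\tilde\psi_n$. This gives $\bE\,\delta(t_n)^2\le C(\tau+\hbar)\le C\tau$, and \eqref{Reduce} concludes the proof.
\end{proof}

\section{Uniform in $\hbar$ Error Estimates}

Each operator $|z\rangle\langle z|\otimes F(z)$ is a convex combination of the pure states considered above, and $\Dist$ is jointly convex. The error for a T\"oplitz datum is therefore at most the integral with respect to $\mu$ of the errors for these states.

\begin{proof}[Proof of Theorem \ref{T-Rates}]
If $\tau\le c_0\hbar$, use \eqref{ResolvedErr}. If $\hbar<\tau/c_0$, use \eqref{Reduce} and Proposition \ref{P-Unresolved}. They give the bound $C(\tau+\sqrt\hbar)\le C\sqrt\tau$ in case (a), and $C\|\mu\|_{L^\infty}(\tau+\varepsilon_\nu(\tau/c_0))$ in case (b).
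\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Criterion} (a)]
By Lemma \ref{L-Full} and the theorems of Liouville and Fubini, almost every $z$ belongs to $\Omega_T$ and has the following property. For each $j$, the compact set of times $t\in[0,T]$ such that $\nabla g_{kj}(\bar q_t)=0$ for some $k$ coupled with $j$ has measure zero.

Fix such a point $z$, and cover this set of times by finitely many open intervals of total length $\le\epsilon$. On these intervals, use $\|L\psi^0\|\le C$. Outside them, $|\nabla g_{kj}(q_t)|\ge c_\epsilon>0$ for small $\tau$ by \eqref{ClassErr}, so that \eqref{Block} and Lemma \ref{L-Ortho} (a) apply. Thus
$$
\delta(t)\le C\epsilon+C_\epsilon(\tau+\sqrt\hbar)^{1/2}\,,\qquad0\le t\le T\,.
$$
Use this in \eqref{Reduce} for $\hbar<\tau/c_0$, and use \eqref{ResolvedErr} otherwise. Since $\epsilon$ is arbitrary, the error at $z$ tends to $0$ with $\tau$, uniformly in $\hbar$, $n$ and $u$. It is bounded by $1$, and we conclude by dominated convergence.
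\end{proof}

The last assertion of Theorem \ref{T-Criterion} follows from (a) and (b). Indeed, an analytic function on the connected set $\cO$ either is constant or has nonzero gradient almost everywhere.

\begin{proof}[Proof of Theorem \ref{T-Random}]
The first statement follows from Proposition \ref{P-Random}. The second follows from the first, since by Lemma \ref{L-Full} compact subsets of $\Omega_T$ carry all but an arbitrarily small part of $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-Dirac}]
The eigenvalues of $V$ are $\pm(1+|x|^2)^{1/2}$, so $\Sigma$ is empty. The only critical point of the gap is $0$, where its Hessian has rank $3$. Theorem \ref{T-Rates} (b) gives the upper bound. If $\nabla K(p)\ne0$, the matrix $\nabla K(p)\cdot\boldsymbol\alpha$ does not commute with $V(0)=\boldsymbol\beta$. Since $\Pi_k\nabla V\,\Pi_j=-g_{kj}\Pi_k\nabla\Pi_j$, the levels are coupled, and Theorem \ref{T-Barrier} (a) applies.
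\end{proof}

\section{Resonances and the Order Barrier}

All the lower bounds come from the population of a level $k\ne j$. For the exact solution it is $O(\hbar)$, by \eqref{Adiab}. For the numerical solution we use \eqref{Block} with $t_*=0$, at a time $t=n\tau\in[\theta/2,\theta]$. Here $\theta\le T$ is small and independent of $\tau$, and the constants below do not depend on $\theta$.

Expanding $P_k$ about the center of each packet gives
\begin{equation}\label{JMain}
J_k(t)=-\int_0^t\alpha(s)e^{i\cA(t,s)/\hbar}\cW_{\zeta(t,s)}\varphi_s\,ds+O(\sqrt\hbar)\,,
\end{equation}
where $\varphi_s:=\Pi_k(q(t,s))v_k(s)\gamma_s$ is independent of $\hbar$ and equals $v_k(0)\gamma_0+O(t)$ in $\cS$. By Lemma \ref{L-Compare} (b), $\psi^0$ lies on level $j$ and each $J_{k'}$ on level $k'$, up to $O(\sqrt\hbar)$ in the seminorms $\pi_i^{1/2}$. Hence \eqref{Block} implies
\begin{equation}\label{Pop}
\pi_k(S^n\psi^{in})^{1/2}\ge\|J_k(t)\|-\sum_{k'}\int_0^t\|J'_{k'}(t')\|dt'-C\sqrt\hbar\,.
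\end{equation}

We also need resonant values of $\hbar$. By Dirichlet's simultaneous approximation theorem and $\sum a_i=1$, there is an integer $\kappa\ge1$ such that
$$
\Big|\sum_{l=1}^\ell a_le^{2\pi i\kappa(b_1+\dots+b_{l-1})}\Big|\ge\tfrac12\,.
$$
Given a real number $g\ne0$, set
\begin{equation}\label{Reson}
\hbar:=\frac{|g|\tau}{2\pi\kappa}\,,\qquad\mathfrak m(s):=\alpha(s)\exp\Big(\frac{ig}\hbar\int_0^s\beta\Big)\,.
\end{equation}
Then $\mathfrak m$ is $\tau$-periodic, and its mean $\langle\mathfrak m\rangle$ is the sum above or its conjugate. Thus $|\langle\mathfrak m\rangle|\ge\frac12$.

\begin{proof}[Proof of Theorem \ref{T-Criterion} (b)]
The set $\Omega_T$ is open and dense. We can therefore choose a small closed ball $\cK\subset\Omega_T\cap(B\times\bR^d)$ and a smooth unit vector $u(z)\in\Ran\Pi_j(q)$ with $|v_k(0)|\ge v_*>0$ on $\cK$. Take $F=|u\rangle\langle u|$, and let $\mu$ be a smooth density supported in $\cK$.

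Use \eqref{Reson} with $g$ the constant value of $g_{kj}$. For small $\theta$, one has $\zeta(t,s)=z_t$ and $\cA(t,s)=\cA_t-g\int_s^t\beta$. By \eqref{JMain},
$$
\|J_k(t)\|\ge\Big\|\int_0^t\mathfrak m(s)\varphi_sds\Big\|-C\sqrt\hbar\ge\tfrac12v_*t-Ct^2-C\sqrt\hbar\,.
$$
Since $\|J'_{k'}(t')\|\le Ct'$, \eqref{Pop} gives $\pi_k(S^n\psi^{in})\ge v_*^2t^2/16$ on $\cK$, if $\theta$ is small and $\tau$ is small enough. The exact population is $O(\tau)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Barrier} (a)]
We may assume that Theorem \ref{T-Criterion} (b) does not apply. Then every ball in $\cO$ contains, for each $k'\ne j$, a smaller ball on which either $\nabla g_{k'j}$ does not vanish, or $\Gamma_{k'j}=0$ for all $p$. Start near a point where $\Gamma_{kj}\ne0$, and shrink the ball successively for each $k'$. Choose $\cK,u,\mu$ over the resulting ball as in the previous proof. By Lemma \ref{L-Ortho} (a), for small $\theta$ and $\hbar\le\tau^2$,
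\begin{equation}\label{Rem}
\sum_{k'}\int_0^t\|J'_{k'}(t')\|dt'\le Ct\,(t\tau)^{1/2}\,.
\end{equation}

Now fix $\tau$. During a kinetic substep $\beta=0$, so that $\zeta(t,s)$ and $\cA(t,s)$ do not depend on $s$. The integral in \eqref{JMain} is therefore a finite sum
$$
\tilde J=\sum_{l=1}^{n\ell}e^{i\cA_l/\hbar}\cW_{\zeta_l}f_l\,,\qquad\sum_lf_l=\int_0^t\alpha(s)\varphi_sds=tv_k(0)\gamma_0+O(t^2)\,,
$$
where $\cA_l,\zeta_l,f_l$ are independent of $\hbar$. Group together the indices having the same pair $(\zeta_l,\cA_l)$. Average $\|\tilde J\|^2$ over $1/\hbar\in[H,2H]$, and let $H\to\infty$. Cross terms with different centers tend to $0$. Cross terms with equal centers and different actions average to $0$. The limit is thus
$$
\sum_{\text{groups}}\Big\|\sum_{l\in\text{group}}f_l\Big\|^2\ge\frac1{n\ell}\Big\|\sum_lf_l\Big\|^2\ge\frac{t\tau}\ell(v_*-Ct)^2\,,
$$
by the Cauchy-Schwarz inequality.

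Integrate with respect to $\mu$, using dominated convergence. For small $\theta$, there are arbitrarily small values of $\hbar$ for which $\int\|J_k(t)\|^2d\mu\ge v_*^2t\tau/4\ell$. If $\theta$ is small enough, \eqref{Pop}, \eqref{Rem} and the triangle inequality in $L^2(\mu)$ give
$$
\pi_k(R^n_\hbar)\ge\frac{v_*^2\,t\,\tau}{16\,\ell}
$$
along a sequence $\hbar\to0$. The exact population tends to $0$ along this sequence. Hence $\cE(\tau)\ge v_*^2\theta\tau/32\ell$ for all small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Barrier} (b)]
Let $V(x):=(2+\tanh x_1)\Pi(x_2)$, where $\Pi(x_2)$ is the orthogonal projection on $(\cos x_2,\sin x_2)$. Thus $\lambda_1=0$ and $\lambda_2=2+\tanh x_1$. Take $j=1$, $k=2$, $q=0$ and $p=u=(0,1)$. The trajectory $q_s$ stays on the line $x_1=0$, where $g_{21}=2$ and $\nabla g_{21}=(1,0)$. Moreover $|v_2(0)|=1$.

Use \eqref{Reson} with $g=2$. Since $\partial_sq(t,s)=O(t)$, formula \eqref{Theta} gives $\Theta=2B+O(t(s-s')^2)$. Set $\rho:=(s-s')/\sqrt\hbar$. By \eqref{Geom}, the argument of $A$ in \eqref{Overlap} is $(0,(\rho,0))+O(t|\rho|+\sqrt\hbar)$. Also $\int\gamma_0^2e^{i\rho y_1}dy=e^{-\rho^2/4}$. The integral $\tilde J$ in \eqref{JMain} therefore satisfies
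$$
\|\tilde J\|^2=\int_0^t\!\!\int_0^t\mathfrak m(s)\overline{\mathfrak m(s')}\Big(e^{-\rho^2/4}+O\Big(\frac{t+\sqrt\hbar}{1+\rho^2}\Big)\Big)ds\,ds'\,.
$$
The period of $\mathfrak m$ is $\tau\ll\sqrt\hbar$, so an integration by parts replaces $\mathfrak m$ by its mean in the main term. As $\tau\to0$,
$$
\|\tilde J\|^2=t\sqrt\hbar\,\big(2\sqrt\pi\,|\langle\mathfrak m\rangle|^2+O(t)+o(1)\big)\,.
$$
By Lemma \ref{L-Ortho} (a), the integral in \eqref{Pop} is $O(t(t\sqrt\hbar)^{1/2})$. For small $\theta$ and $\tau$, the numerical population of level $2$ is thus at least $c\,t\sqrt\hbar\ge c'\sqrt\tau$. The exact population is $O(\tau)$.
\end{proof}

The constants in Theorems \ref{T-Rates} and \ref{T-Random} depend on the distance from $\cX$ to the crossing set. For absolutely continuous symbols whose trajectories come arbitrarily close to $\Sigma$, we have proved uniform convergence without a rate. We have not determined that rate, nor the time step required by a single wave packet which hits a conical intersection.

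\end{document}
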